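# A short proof of the $L^q$–$L^r$ estimates for flow past a moving Lipschitz obstacle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Takahashi and Watanabe on the linearized Navier–Stokes flow past a translating and rotating Lipschitz body in $\mathbb R^3$. A monotone quantity, obtained from Nash's argument, gives the sharp decay rate in one step. No bootstrap on decay rates is needed, nor any large-time estimate of the pressure or of the time derivative. One clause of the original statement, the short-time gradient bound for arbitrarily large $r$, is false. We give a counterexample to that clause and prove everything else.

## 1. The result

Let $\Omega\subset\mathbb R^3$ be an exterior Lipschitz domain. For $\eta,\omega\in\mathbb R^3$ put
$$Bu=-(\eta+\omega\times x)\cdot\nabla u+\omega\times u,\qquad \mathcal L=-\Delta+B .$$
We study $\partial_tu+\mathcal Lu+\nabla p=0$, $\operatorname{div}u=0$, $u|_{\partial\Omega}=0$.

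We use the definitions of [TW]. The spaces $L^q_\sigma$ and $W^{1,q}_{0,\sigma}$ are the closures of the solenoidal test fields $C^\infty_{c,\sigma}$, on $\Omega$ unless indicated otherwise. The Helmholtz projection is $P$. The Stokes operator $A_2$ is defined by its form, and $A_q$ is the closure in $L^q_\sigma$ of the restriction of $A_2$ to $\{u\in\operatorname{dom}A_2: u,\ A_2u\in L^q_\sigma\}$. Finally,
$$L_q=A_q+PB,\qquad \operatorname{dom}L_q=\{u\in\operatorname{dom}A_q\cap W^{1,q}_{0,\sigma}: Bu\in L^q\}.$$

**Theorem 1.** *There is $\varepsilon=\varepsilon(\Omega)>0$ with the following property. Call $q$ admissible if $|1/q-1/2|<1/6+\varepsilon$. For admissible $q$, the operator $-L_q$ generates a bounded $C_0$-semigroup $T(t)$ on $L^q_\sigma$.*

*Let $|\eta|+|\omega|\le c_0$, $q\le r\le\infty$ and $\kappa=\frac32(\frac1q-\frac1r)$. Then, for $f\in L^q_\sigma$ and with $C=C(\Omega,c_0,q,r)$,*
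$$\|T(t)f\|_r\le Ct^{-\kappa}\|f\|_q\qquad(t>0),\tag{1}$$
$$\|\nabla T(t)f\|_r\le Ct^{-\kappa-\frac12}\|f\|_q\qquad(0<t\le2,\ r\text{ admissible}),\tag{2}$$
$$\|\nabla T(t)f\|_r\le Ct^{-\min\{\kappa+\frac12,\frac3{2q}\}}\|f\|_q\qquad(t\ge2,\ r\text{ admissible}).\tag{3}$$

This is [TW, Theorem 1.1] with one difference: there, (2) is asserted for all $r\le\infty$. That assertion is false.

**Proposition 2.** *For every $r\in(3,\infty]$ there is an exterior Lipschitz domain in which the inequality in (2) fails, for every admissible $q\le r$ and all $\eta,\omega$.*

So a domain-dependent restriction on $r$, as in (2), is necessary. The gap is in the proof of [TW, Theorem 3.5(2)]. It embeds the domain of the fractional power $A^\delta$ in $H^{2\delta,q}$ with $2\delta>1+3/q-3/r$, which for large $r$ is outside the range of that embedding.

### Previous work

For smooth boundaries, estimates of this type are due to Iwashita [I] and Maremonti–Solonnikov [MS] for the Stokes flow, and to Kobayashi–Shibata [KS] for the Oseen flow. Rotation was treated in [GHH1, HS, Sb], and time-dependent motions in [HR, H1, H2]. For exterior Lipschitz domains, the case $\eta=\omega=0$ is due to Tolksdorf–Watanabe [ToW] and Watanabe [W].

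To my knowledge, the only proof for general $\eta,\omega$ is that of [TW], which adapts Hishida's method [H1, H2]. It has four stages:

1. It develops the $H^\infty$-calculus and fractional power domains of the operator with drift in a bounded domain, and builds a parametrix.
2. It proves $L^r$-boundedness by successive rounds of energy estimates.
3. It proves local decay of the velocity, its time derivative and the pressure, and transfers this decay to infinity.
4. It repeats stage 3 about $1/(3\varepsilon)$ times to improve the rate.

### What is new

The main new step is Lemma 6. For a solution $u$ with datum $f$, and a suitable $c>0$, the quantity
$$\|u(t)\|_2^{1/3}+c\Big(\|f\|_1+\|f\|_2+\int_0^t\|\nabla u\|_2\,ds\Big)^{1/3}$$
is nonincreasing. This gives the sharp $L^2$ decay at once. All large-time estimates then follow from a single comparison identity with the whole-space flow, which contains no pressure. This replaces stages 2–4.

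For short times we keep the parametrix of [GHH1, HR], but build it from the plain Stokes flow. The operator theory of stage 1 is replaced by the elementary Lemma 4.

The proof also gives an endpoint estimate that is not in [TW]:
$$\|T(t)Pf\|_\infty\le Ct^{-3/2}\|f\|_1\qquad(t>0,\ f\in L^1\cap L^2).\tag{4}$$

No result of [TW] is used, and no semigroup or resolvent estimate in an exterior domain is quoted. We do not revisit the nonlinear application in [TW].

## 2. Tools

Fields are real and are extended by zero to $\mathbb R^3$. Constants in $\lesssim$ depend only on $\Omega$, $c_0$ and the exponents. A superscript "$-$" means that $(\eta,\omega)$ is replaced by $(-\eta,-\omega)$. The Helmholtz projection of $\mathbb R^3$ is $\mathbb P$.

Fix $R$ with $\mathbb R^3\setminus\Omega\subset\{|x|<R\}$, and set
$$Q=\{|x|<R+1\},\qquad K=\{R<|x|<R+1\},\qquad D=\Omega\cap\{|x|<R+2\}.$$

### Quoted results

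We use three published results, all of which are also inputs to [TW]. There is $\varepsilon\in(0,1/12]$ such that (F1) and (F2) hold for all admissible $q$. This is the $\varepsilon$ of Theorem 1. In particular, admissible exponents lie in $(4/3,4)$.

**(F1)** ([FMM], [LM], [ToW, Proposition 2.3].) The Helmholtz projections $P$ of $\Omega$ and $P_D$ of $D$ are bounded on $L^q$.

**(F2)** ([Sh], [To].) The $L^2$ Stokes semigroup of the bounded domain $D$ induces an analytic $C_0$-semigroup on $L^q_\sigma(D)$. The orbit $w$ of $h\in L^q_\sigma(D)$ lies in $W^{1,q}_{0,\sigma}(D)$ for $t>0$. It solves $\partial_tw-\Delta w+\nabla p=0$ with $p(t)\in L^q(D)$ of mean zero, and
$$\|w\|_q+t^{1/2}\|\nabla w\|_q+t\|\partial_tw\|_q\lesssim\|h\|_q .$$

**(F3)** ([Ga, §III.3], [GHH2].) Let $\mathcal D$ be a bounded Lipschitz domain and $1<r<\infty$. The Bogovskiĭ operator $\mathbb B_{\mathcal D}$ is bounded from $W^{k,r}_0(\mathcal D)$ to $W^{k+1,r}_0(\mathcal D)$ for $k=0,1$, and from $W^{1,r'}(\mathcal D)^*$ to $L^r(\mathcal D)$. If $\int g=0$, then $\operatorname{div}\mathbb B_{\mathcal D}g=g$.

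We also use textbook facts such as de Rham's theorem and the elliptic and parabolic Calderón–Zygmund inequalities in the whole space. On $\Omega$ and on $D$, the spaces $L^r_\sigma$ and $W^{1,r}_{0,\sigma}$ consist of those fields in $L^r$ and $W^{1,r}_0$ whose zero extension is solenoidal [Ga, §§III.2, III.4].

### The whole space

Let $O_t$ be the rotation $\exp(t\,\omega\times)$, and put
$$G(t)f(x)=O_t^{\top}f\Big(O_tx+\int_0^tO_s\eta\,ds\Big),\qquad S(t)=G(t)e^{t\Delta}.$$
The group $G$ is isometric on every $L^r$, commutes with $\Delta$, and satisfies $G'=-BG=-GB$. It preserves solenoidal fields and gradients. Hence $(\partial_t+\mathcal L)S(t)f=0$ and $S(t)^*=S^-(t)$. The heat kernel bounds give
$$\|\nabla^iS(t)\partial^jf\|_r\lesssim t^{-\frac{i+j}2-\frac32(\frac1q-\frac1r)}\|f\|_q\qquad(1\le q\le r\le\infty),\tag{5}$$
where $\partial^j$ is any partial derivative of order $j$.

### A solenoidal cut-off

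Take $\chi\in C_c^\infty(Q)$ with $\chi=1$ near $\{|x|\le R\}$. Define
$$Zu=\mathbb B_K(\nabla\chi\cdot u),\qquad J=\chi-Z,\qquad N=I-J .$$
If $u$ is solenoidal in $\mathbb R^3$, then $\int\nabla\chi\cdot u=0$, so $Ju$ and $Nu$ are solenoidal. The field $Nu$ vanishes near the obstacle. Cutting off produces the two errors
$$H:=\mathcal LJ-J\mathcal L=[\mathcal L,\chi]-\mathcal LZ+Z\mathcal L,$$
$$\Pi p:=\nabla(\chi p)-J\nabla p=p\nabla\chi+Z\nabla p .$$
Since $\nabla\chi$ has compact support in $K$, (F3) shows that $Z$ maps $W^{k,r}(K)$ boundedly into $W_0^{k+1,r}(K)$ for $k=-1,0,1$. So for $1<r<\infty$ and $k=0,1$,
$$\|Ju\|_{W^{k,r}}\lesssim\|u\|_{W^{k,r}(Q)},\quad \|Hu\|_r\lesssim\|u\|_{W^{1,r}(K)},\quad \|\Pi p\|_r\lesssim\|p\|_{L^r(K)} .\tag{6}$$
The fields $Ju$, $Hu$ and $\Pi p$ vanish outside $Q$.

## 3. The $L^2$ semigroup and the comparison identity

We work with the weak realization $\Lambda_q$ of $\mathcal L$, for admissible $q$. By definition, $\Lambda_qu=f$ means that $u\in W^{1,q}_{0,\sigma}$, $f\in L^q_\sigma$ and
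$$(\nabla u,\nabla\varphi)+(Bu,\varphi)=(f,\varphi)\qquad\text{for all }\varphi\in C^\infty_{c,\sigma}.$$
By (F1), $f$ is determined by $u$. We show in §4 that $\Lambda_q=L_q$.

**Lemma 3.** *If $u\in\operatorname{dom}\Lambda_q$, then $Bu\in L^q$. Moreover, on the respective domains,*
$$(\Lambda_qu,v)=(u,\Lambda^-_{q'}v),\qquad(\Lambda_2u,u)=\|\nabla u\|_2^2 .\tag{7}$$

*Proof.* We remove the drift by a change of frame, as in [GK]. By de Rham's theorem, $\mathcal Lu+\nabla p=f$ with $p\in L^q_{\rm loc}(\Omega)$. Hence
$$\mathcal LNu+\nabla((1-\chi)p)=g:=Nf-Hu-\Pi p\in L^q(\mathbb R^3).$$
Take $0\neq\theta\in C_c^\infty(\mathbb R)$, and put
$$z=\theta(t)G(-t)Nu,\qquad F=G(-t)(\theta'Nu+\theta g).$$
Both belong to $L^q(\mathbb R^4)$, and $(\partial_t-\Delta)z-\mathbb PF$ is divergence free and curl free. Its mollifications are harmonic in $x$ and lie in $L^q(\mathbb R^4)$, so they vanish. The parabolic Calderón–Zygmund inequality now gives
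$$G(-t)(\theta'Nu+\theta BNu)=\partial_tz\in L^q(\mathbb R^4).$$
Thus $BNu\in L^q$. Since $Ju$ has bounded support, $Bu\in L^q$.

The weak equation therefore extends to all $\varphi\in W^{1,q'}_{0,\sigma}$, and (7) reduces to $(Bu,v)=-(u,Bv)$. To prove this, integrate
$$Bu\cdot v+u\cdot Bv=-\operatorname{div}\big((u\cdot v)(\eta+\omega\times x)\big)$$
against $\chi(x/n)$. The right side contributes at most $C\int_{|x|>nR}|u||v|$, which tends to $0$. ∎

Let $f\in L^2_\sigma$. The Lax–Milgram lemma solves $u_n+\mathcal Lu_n+\nabla p_n=f$ in $W^{1,2}_{0,\sigma}(\Omega\cap\{|x|<n\})$, with $\|u_n\|_{W^{1,2}}\le\|f\|_2$. A weak limit solves $u+\Lambda_2u=f$. By (7) and the Lumer–Phillips theorem, $-\Lambda_2$ generates a contraction semigroup $T(t)$, and $T(t)^*=T^-(t)$. For a general field $f$ on $\mathbb R^3$ we write $T(t)f$ for $T(t)P(f|_\Omega)$.

Suppose that $v\in C([0,\tau];L^2_\sigma)\cap L^1(0,\tau;W^{1,2}_{0,\sigma})$ satisfies $\partial_tv+\mathcal Lv=F\in L^1(0,\tau;L^2)$ when tested with $C^\infty_{c,\sigma}$. By the definition of $\Lambda_2$,
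$$\Lambda_2\int_0^tv\,ds=v(0)-v(t)+\int_0^tPF\,ds .$$
So $v$ is a mild solution, and Duhamel's formula holds [ABHN, Proposition 3.1.16]:
$$v(t)=T(t)v(0)+\int_0^tT(t-s)F(s)\,ds .\tag{8}$$

For $g\in L^2_\sigma(\mathbb R^3)$, apply (8) to $v=NS(t)g$, for which $F=-HS(t)g$. This gives the **comparison identity** (cf. [H1])
$$T(t)g-S(t)g=T(t)Jg-JS(t)g+\int_0^tT(t-s)HS(s)g\,ds .\tag{9}$$

We also need its dual form. Let $f\in L^2$ and $\psi\in L^2_\sigma(\mathbb R^3)$, and put $u(t)=T(t)f$ and $V(t)=S^-(t)\psi$. Write (9) for $T^-$ with $g=\psi$, pair it with $f$, and use (6). For $1<q<\infty$ we obtain
$$\begin{aligned}|(u(t)-S(t)f,\psi)|\lesssim{}&\|u(t)\|_{L^q(Q)}\|\psi\|_\infty+\|f\|_{L^q(Q)}\|V(t)\|_\infty\\&+\int_0^t\|u(t-s)\|_{L^q(Q)}\|V(s)\|_{W^{1,\infty}}\,ds .\end{aligned}\tag{10}$$

## 4. Short times

Pressure bounds of the following kind are proved in [ToW, TW] by means of fractional powers. A boundary-layer cut-off is enough.

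**Lemma 4.** *In (F2), there is $\alpha\in(0,\frac12)$ such that $\|p(t)\|_q\lesssim t^{\alpha-1}\|h\|_q$ for $0<t\le1$.*

*Proof.* Choose an admissible $r>q'$ with $\gamma:=1/q'-1/r\le1/3$. Let $\phi\in C_c^\infty(D)^3$ satisfy $\|\nabla\phi\|_{q'}=1$, and put $g=P_D\phi$. By (F1) and Sobolev's inequality, $\|g\|_r\lesssim1$. In $D$ we have $\operatorname{div}g=0$ and $\operatorname{curl}g=\operatorname{curl}\phi$, so $g$ is smooth there.

For $0<\delta\le1$, take $\zeta\in C_c^\infty(D;[0,1])$ with $|\nabla\zeta|\lesssim\delta^{-1}$ and $\zeta=1$ where $\operatorname{dist}(x,\partial D)>\delta$. Set
$$g_\delta=\zeta g-\mathbb B_D\operatorname{div}(\zeta g)\in W^{1,q'}_{0,\sigma}(D).$$
Since $g\in L^{q'}_\sigma(D)$, we have $(\operatorname{div}(\zeta g),\psi)=((1-\zeta)g,\nabla\psi)$ for every $\psi\in W^{1,q}(D)$. The boundary layer has measure $\lesssim\delta$. So (F3), Hölder's inequality and the Calderón–Zygmund inequality give
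$$\|g-g_\delta\|_{q'}\lesssim\|(1-\zeta)g\|_{q'}\lesssim\delta^\gamma,$$
$$\|\nabla g_\delta\|_{q'}\lesssim\|\operatorname{div}(\zeta g)\|_{q'}+\|\operatorname{curl}(\zeta g)\|_{q'}\lesssim\delta^{-1}.$$
Because $\partial_tw\in L^q_\sigma(D)$, we may replace $\phi$ by $g$ in $(\partial_tw,\phi)$. Hence
$$|(\partial_tw,\phi)|=|(\partial_tw,g-g_\delta)-(\nabla w,\nabla g_\delta)|\lesssim(t^{-1}\delta^\gamma+t^{-1/2}\delta^{-1})\|h\|_q .$$
Take $\delta=t^{1/4}$ and $\alpha=\gamma/4$. Then $\nabla p=\Delta w-\partial_tw$ has norm $\lesssim t^{\alpha-1}\|h\|_q$ in $W^{-1,q}(D)$. By (F3), this norm controls $\|p\|_q$. ∎

**Proposition 5.** *For admissible $q$, $T(t)$ induces a $C_0$-semigroup on $L^q_\sigma$ with generator $-\Lambda_q=-L_q$. Estimates (1) and (2) hold for $0<t\le2$.*

*Proof. Estimates.* Let $f\in L^2_\sigma\cap L^q_\sigma$. The cut-off $J$, built with $R+1$ in place of $R$, turns $f$ into a field $h\in L^q_\sigma(D)$ that equals $f$ on $Q$. Let $(w,p)$ be the Stokes flow of $h$ in $D$, and put
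$$W(t)f=Jw(t)+NS(t)f .$$
Then $W(0)f=f$, and in $\Omega$
$$(\partial_t+\mathcal L)W(t)f+\nabla(\chi p)=E(t)f:=H(w-S(t)f)+JBw+\Pi p .$$
By (F2), (5), (6) and Lemma 4, for $0<t\le1$,
$$\|W(t)f\|_q+t^{1/2}\|\nabla W(t)f\|_q+t^{1-\alpha}\|E(t)f\|_q\lesssim\|f\|_q .$$
The same holds with $2$ in place of $q$. So (8) gives $T=W-T*PE$, where $*$ is convolution in time.

The map $X\mapsto X*PE$ has norm $\lesssim t_0^\alpha$ with respect to each of the norms
$$\sup_{t\le t_0}\|X(t)\|_{2\to2},\qquad \sup_{t\le t_0}\big(\|X(t)\|_{q\to q}+t^{1/2}\|\nabla X(t)\|_{q\to q}\big).$$
For small $t_0$, it follows that $T=\sum_{n\ge0}W*(-PE)^{*n}$ on $(0,t_0]$, with convergence in both norms. Hence $T(t)f\in W^{1,q}_{0,\sigma}$ and
$$\|T(t)f\|_q+t^{1/2}\|\nabla T(t)f\|_q\lesssim\|f\|_q\tag{11}$$
for $t\le t_0$. The semigroup law extends (11) to $t\le2$. Also $\|T(t)f-W(t)f\|_q\lesssim t^\alpha\|f\|_q$, and $W(t)f\to f$ in $L^q$ as $t\to0$. So $T$ extends to a $C_0$-semigroup on $L^q_\sigma$.

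If $0\le1/q-1/r<1/3$, the Gagliardo–Nirenberg inequality turns (11) into (1) for $t\le2$. Some admissible exponent exceeds $3$, so finitely many such steps, through admissible exponents, reach every $r\in[q,\infty]$. Writing $\nabla T(t)=\nabla T(t/2)\,T(t/2)$ and using (11) in $L^r$ gives (2).

*The generator.* Call it $-\mathcal G$, and let $\lambda$ be large. By (11), the resolvent $(\lambda+\mathcal G)^{-1}=\int_0^\infty e^{-\lambda t}T(t)\,dt$ is bounded from $L^q_\sigma$ to $W^{1,q}_{0,\sigma}$. It equals $(\lambda+\Lambda_2)^{-1}$ on $L^2_\sigma\cap L^q_\sigma$. By density, $\mathcal G\subset\Lambda_q$. In particular $\lambda+\Lambda_q$ is onto, and so is $\lambda+\Lambda^-_{q'}$. By (7), $\lambda+\Lambda_q$ is then injective. Hence $\mathcal G=\Lambda_q$.

If $\eta=\omega=0$, then $\Lambda_2=A_2$, and the core $(\lambda+A_2)^{-1}(L^2_\sigma\cap L^q_\sigma)$ of $\Lambda_q$ is exactly the set used to define $A_q$. So $A_q$ is the weak realization of $-\Delta$. For general $\eta,\omega$, the first assertion of Lemma 3 now gives $\Lambda_q=L_q$. ∎

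## 5. The monotone quantity

We use Nash's argument [N], splitting frequencies as in [Sc]. Nash's argument needs a conserved $L^1$ norm to control the low frequencies, and we have none. The quantity $M$ below takes its place, and the resulting Nash inequality itself forces $M$ to stay bounded.

**Lemma 6.** *For $f\in L^1\cap L^2$ and $t>0$,*
$$\|T(t)f\|_2\lesssim t^{-3/4}(\|f\|_1+\|f\|_2).$$

*Proof.* Let $u(t)=T(t)f$, and put
$$y=\|u\|_2,\qquad d=\|\nabla u\|_2,\qquad M(t)=\|f\|_1+\|f\|_2+\int_0^td(s)\,ds .$$
By (11), $d$ is continuous for $t>0$ and integrable near $0$. The energy identity $(y^2)'=-2d^2$ follows from (7) when $Pf\in\operatorname{dom}\Lambda_2$. It follows in general by density and (11). We may work on the interval where $y>0$. There,
$$y'=-d^2/y,\qquad M'=d,\qquad y\le M .$$

Fix $t>0$ and $0<\rho\le1$. Define $\psi\in L^2_\sigma(\mathbb R^3)$ by $\hat\psi=\mathbf 1_{\{|\xi|\le\rho\}}\hat u(t)$. For all $s\ge0$, the Cauchy–Schwarz inequality gives
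$$\|S^-(s)\psi\|_{W^{1,\infty}}\lesssim\|\hat\psi\|_1\lesssim\rho^{3/2}\|\psi\|_2 .$$
We also have $\|u\|_{L^2(Q)}\lesssim\|u\|_6\lesssim d$ and $|(S(t)f,\psi)|\le\|f\|_1\|S^-(t)\psi\|_\infty$. So (10) with $q=2$ yields
$$\|\psi\|_2^2=(u(t),\psi)\lesssim M\rho^{3/2}\|\psi\|_2 .$$
By Plancherel's theorem, there is therefore $C_0\ge1$ such that
$$y^2\le C_0\rho^3M^2+\rho^{-2}d^2 .$$
Choose $\rho^3=y^2/(2C_0M^2)$, which is at most $1$. With $c=c(\Omega,c_0)>0$, we get
$$d\ge c\,y^{5/3}M^{-2/3}.\tag{12}$$

Apply (12) to **one** of the two factors $d$ in the energy identity:
$$(y^{1/3})'=-\tfrac13\,y^{-5/3}d^2\le-\tfrac c3\,M^{-2/3}d=-c\,(M^{1/3})' .$$
So $y^{1/3}+cM^{1/3}$ is nonincreasing, and $M(t)\le(1+1/c)^3M(0)$.

Now apply (12) to **both** factors:
$$(y^{-4/3})'=\tfrac43\,y^{-10/3}d^2\ge\tfrac43c^2M^{-4/3}\gtrsim M(0)^{-4/3}.$$
Integration gives $y(t)\lesssim t^{-3/4}M(0)$. ∎

## 6. Large times: end of the proof of Theorem 1

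**Step 1: one unit of time.** We claim that, for $g\in L^2_\sigma$ and admissible $r$,
$$\|T(1)g-S(1)g\|_{W^{1,r}}+\|T(1)g\|_\infty\lesssim\|g\|_{L^2+L^\infty}.\tag{13}$$
Normalize the right side to $1$. By (5) and (6),
$$\|Jg\|_2+\|S(1)g\|_{W^{1,\infty}}+\|JS(1)g\|_{W^{1,r}}\lesssim1,\qquad\|HS(s)g\|_2\lesssim s^{-1/2}\quad(s\le1).$$
If $h$ vanishes outside $Q$, then $\|T(\tau)h\|_{W^{1,r}}\lesssim\tau^{-7/8}\|h\|_2$ for $\tau\le1$. This follows from (F1) and Proposition 5 with $q=\min\{2,r\}$, since $r<4$. Inserting these bounds in (9) controls the first term of (13). Taking $r>3$ and using $W^{1,r}\subset L^\infty$ controls the second.

**Step 2: decay in $L^\infty$.** Lemma 6 for $T^-$ and duality give $\|T(t)f\|_{L^2+L^\infty}\lesssim t^{-3/4}\|f\|_2$. Using (13) for $t\ge2$ and Proposition 5 for $t\le2$, we obtain
$$\|T(t)\|_{2\to\infty}\lesssim t^{-3/4}\qquad(t>0).$$
By duality, the same bound holds for $\|T(t)\|_{1\to2}$. Composing the two bounds proves (4).

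From now on let $q$ be admissible and $a=3/(2q)$. By density we may take $f\in C^\infty_{c,\sigma}$ with $\|f\|_q=1$. Put $u(t)=T(t)f$. We claim that
$$\|u(t)\|_\infty\lesssim t^{-a}\qquad(t>0).\tag{14}$$
For $q\le2$ this follows by interpolating the two $L^\infty$ bounds just proved. For $t\le2$ it is Proposition 5. So let $q>2$ and $t\ge2$, and note that $a<3/4$.

If $h$ vanishes outside $Q$, those two bounds give
$$\|T(\tau)h\|_\infty\lesssim k(\tau)\|h\|_2,\qquad k(\tau)=\min\{\tau^{-3/4},\tau^{-3/2}\}\in L^1(0,\infty).$$
By (5) and (6), $\|HS(s)f\|_2$ is $\lesssim s^{-1/2}$ for $s\le1$ and $\lesssim s^{-a}$ for $s\ge1$. Also $\|JS(t)f\|_\infty\lesssim\|JS(t)f\|_{W^{1,4}}\lesssim t^{-a}$. Splitting the integral in (9) at $t/2$ gives
$$\|u(t)\|_\infty\lesssim t^{-a}+t^{-3/2}+t^{-3/2}t^{1-a}+t^{-a}\|k\|_{L^1}\lesssim t^{-a}.$$

**Step 3: the bounds in $L^q$.** Write $\langle t\rangle=1+t$. By (11) and (14), $\|u(t)\|_{L^q(Q)}\lesssim\langle t\rangle^{-a}$ for all $t\ge0$.

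Let $j\in\{0,1\}$ and $b=\frac{3+j}2-a$. In (10), take $\psi=S^-(1)\partial^j\mathbb P\phi$, where $\phi\in C_c^\infty(\mathbb R^3)^3$ and $\|\phi\|_{q'}\le1$. By (5), $\|V(s)\|_{W^{1,\infty}}\lesssim\langle s\rangle^{-b}$. Since $u(t)-S(t)f$ is solenoidal, the supremum over $\phi$ gives
$$\|\nabla^j(S(1)u(t)-S(t+1)f)\|_q\lesssim\langle t\rangle^{-a}+\langle t\rangle^{-b}+\int_0^t\langle t-s\rangle^{-a}\langle s\rangle^{-b}ds .$$
The right side is $\lesssim\langle t\rangle^{-m}$ whenever
$$0\le m\le\min\{a,b\},\qquad a+b-m>1 .\tag{15}$$
Indeed, the larger of $\langle s\rangle$ and $\langle t-s\rangle$ is at least $\langle t\rangle/2$, so the integrand is $\lesssim\langle t\rangle^{-m}\min\{\langle s\rangle,\langle t-s\rangle\}^{-(a+b-m)}$.

By (13) and (14), $\|u(t+1)-S(1)u(t)\|_{W^{1,q}}\lesssim t^{-a}$. Therefore, under (15),
$$\|\nabla^j(T(t)-S(t))f\|_q\lesssim t^{-m}\|f\|_q\qquad(t\ge2).\tag{16}$$

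Take $j=0$ and $m=0$. Together with (5) and (11), this shows that $T(t)$ is uniformly bounded on $L^q_\sigma$. Hölder's inequality and (14) then give (1).

Take $j=1$ and $m=\min\{\frac12,a\}$, which is allowed because $b=2-a>\frac12$. Together with (5), this gives (3) for $r=q$. For admissible $r\ge q$ and $t\ge4$, it follows that
$$\|\nabla T(t)f\|_r\lesssim t^{-\min\{\frac12,\frac3{2r}\}}\|T(t/2)f\|_r\lesssim t^{-\min\{\kappa+\frac12,\frac3{2q}\}}\|f\|_q .$$
For $2\le t\le4$, use (1) and (2). Theorem 1 is proved. ∎

The Lorentz-space estimates of [TW, Theorem 1.4], with the same correction on $r$, follow directly. The case $\rho=\infty$ of (3), which is excluded there, is included.

**Corollary 7.** *For $r<\infty$ and $1\le\rho\le\infty$, estimates (1)–(3) hold with the norms of $L^{q,\rho}$ and $L^{r,\rho}$. If $1/q-1/r=1/3$ and $r\le3$, then $\int_0^\infty\|\nabla T(t)f\|_{r,1}\,dt\lesssim\|f\|_{q,1}$.*

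*Proof.* For (1) and (2), use real interpolation between nearby pairs of exponents with the same $\kappa$. For (3) it suffices, as above, to treat $r=q$. If $q<3$, interpolate (3) itself. If $q>3/2$, then (15) allows $j=1$ and $m=3/(2q)$, which is affine in $1/q$. So we may interpolate (16) and (5) separately.

For the last claim we follow Yamazaki [Y]. Let $1/q_\pm=1/q\pm2\delta/3$ with $\delta>0$ small, and let $\mathcal K$ be the $K$-functional of $(L^{q_+,1},L^{q_-,1})$. The bounds just proved give $\|\nabla T(t)f\|_{r,1}\lesssim t^{-1-\delta}\mathcal K(t^{2\delta},f)$ for all $t>0$. The integral of the right side is comparable to $\|f\|_{q,1}$. ∎

## 7. The counterexample: proof of Proposition 2

This section is not needed for Theorem 1. Conical singularities of Stokes flows are classical (see [KMS]); we construct the one we need.

**Reduction.** Define $r_1\in(3,\infty)$ by $1/r_1=2/9+1/(3r)$, and put $\lambda_0=1-3/r_1\in(0,1)$. Suppose that the inequality in (2) holds for $(q,r)$. By (1) and the semigroup law, we may assume $q\le3$.

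Interpolating with the pair $(3,3)$ gives the inequality for $(q_1,r_1)$, where $1/q_1=2/9+1/(3q)$. Here $q_1\le3$ is admissible and $1/q_1-1/r_1<1/3$, so the singularity at $t=0$ is integrable. Taking the Laplace transform, we find that
$$\nabla u\in L^{r_1}\quad\text{for every }u\in\operatorname{dom}\Lambda_{q_1}.\tag{17}$$
We construct a domain, depending only on $r$, in which (17) fails.

**A homogeneous solution.** Let $\mu=x_3/|x|$, and let $\mathsf P_\nu(\mu)={}_2F_1(-\nu,\nu+1;1;\frac{1-\mu}2)$ be the Legendre function. The function $h_\nu=|x|^\nu\mathsf P_\nu(\mu)$ is harmonic off the closed negative $x_3$-axis, and $\partial_3h_\nu=\nu h_{\nu-1}$. For $0<\lambda<1$, the fields
$$U^1=\nabla h_{\lambda+1},\qquad U^2=x_3\nabla h_\lambda-h_\lambda e_3$$
solve the stationary Stokes system, with pressures $0$ and $2\lambda h_{\lambda-1}$. They are homogeneous of degree $\lambda$, axisymmetric and without swirl. They are linearly independent, because $U^1\ne0$ is harmonic and $U^2$ is not.

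Put $X=\mathsf P_\lambda(\mu)$ and $Y=\mathsf P_{\lambda-1}(\mu)$. By Euler's identity and the three-term recurrence, the pairs $(x_1U_1+x_2U_2,\ U_3)$ of these two fields on the unit sphere are
$$\big(\lambda(\mu X-Y),\ (1+\lambda)X\big),\qquad\big(\lambda\mu(X-\mu Y),\ \lambda\mu Y-X\big).$$
Their determinant is $\lambda\Phi$, where
$$\Phi(\lambda,\mu)=(Y-\mu X)(X-\lambda\mu Y)-(1+\lambda)\mu X(X-\mu Y).$$

At $\lambda=0$ we have $X=Y=1$, so $\Phi(0,\mu)=(1-\mu)^2>0$.

Now let $\lambda=\lambda_0$. The signs of the coefficients of the hypergeometric series show that $X'>0>Y'$ on $(-1,1)$. The identities
$$(1-\mu^2)X'=\lambda(Y-\mu X),\qquad(1-\mu^2)Y'=-\lambda(X-\mu Y)$$
then show that $Y-\mu X>0$ and $X-\mu Y>0$. As $\mu\downarrow-1$,
$$X\sim-Y\sim\frac{\sin\pi\lambda}\pi\log(1+\mu)\to-\infty .$$
So both terms of $\Phi(\lambda_0,\mu_0)$ are negative for some $\mu_0\in(-1,0)$.

By continuity, $\Phi(\lambda,\mu_0)=0$ for some $\lambda\in(0,\lambda_0)$. For this $\lambda$, a nonzero combination $U$ of $U^1$ and $U^2$, with pressure $p$, vanishes on the boundary of the cone $\Gamma=\{\mu>\mu_0\}$. Its gradient is homogeneous of degree $\lambda-1$. Near the vertex it therefore belongs to $L^3$ but not to $L^{r_1}$.

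**The domain.** Let $\Omega$ be the complement of the convex body $\{|x|\le3\}\setminus\Gamma$. Take $\zeta\in C_c^\infty(\{|x|<2\})$ with $\zeta=1$ near $\{|x|\le1\}$, and let $\mathcal D=\Gamma\cap\{1<|x|<2\}$. The function $\nabla\zeta\cdot U$ belongs to $W^{1,3}_0(\mathcal D)$ and has mean zero. By (F3),
$$u=\zeta U-\mathbb B_{\mathcal D}(\nabla\zeta\cdot U)\in W^{1,3}_{0,\sigma}(\Omega),\qquad\mathcal Lu+\nabla(\zeta p)\in L^3(\Omega).$$
Both fields have bounded support, so $u\in\operatorname{dom}\Lambda_{q_1}$ for all $\eta,\omega$. But $u=U$ near the vertex, so $\nabla u\notin L^{r_1}$. This contradicts (17). ∎
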